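\documentclass[12pt,british]{article}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Kb}{\overline{K}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheoremstyle{theoremm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{theoremm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{remarkk}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remarkk}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

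\begin{document}

\title{Bieberbach groups and linear groups\\ that do not virtually have unique products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\emph{Let $\Pi$ be the Hantzsche--Wendt group, a Bieberbach group of dimension $3$ that does not have unique products. We construct a finitely presented, torsion-free group of matrices over a field of characteristic $2$ in which every subgroup of finite index contains a copy of $\Pi$. None of these subgroups is diffuse, has unique products or satisfies Kaplansky's unit conjecture. This answers the finitely presented form and the linear form of a question of Kionke and Raimbault. We also construct a finitely generated, torsion-free, residually finite soluble group of derived length $3$ with the same property. Both examples arise from the free product $W$ of two elementary Abelian $2$-groups, the second via the quotient $W/[P,P]$, where $P$ is the commutator subgroup of $W$. Finally, we show that $\Pi$ cannot occur in this way in any other characteristic, nor in derived length $2$.}
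\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a group. One says that $G$ has \emph{unique products} if for any non-empty finite subsets $X$ and $Y$ of $G$, some element of $G$ may be written in exactly one way as $xy$, where $x\in X$ and $y\in Y$. This property implies Kaplansky's unit conjecture for $G$~\cite{St}. It holds if $G$ is left-orderable, and more generally if $G$ is \emph{diffuse} in the sense of Bowditch~\cite{Bo} (see Section~\ref{sec:up}). The first torsion-free groups without unique products were found by Rips and Segev~\cite{RS}. Promislow~\cite{Pr} then showed that the Hantzsche--Wendt group $\Pi$, which is the fundamental group of a closed flat $3$-manifold, is another example, and Gardam~\cite{Ga1} used the same group to disprove the unit conjecture.

Since $\Pi$ is virtually Abelian, these phenomena disappear in a subgroup of finite index. Many other groups behave in the same way. Residually finite hyperbolic groups are virtually diffuse~\cite{Bo,De}, and so are the lattices of $\operatorname{SO}(n,1)$, $\operatorname{SU}(n,1)$ and $\operatorname{Sp}(n,1)$, the finitely generated Kleinian groups and the fundamental groups of compact $3$-manifolds~\cite{KR}. Kionke and Raimbault asked whether there is a finitely generated, or a finitely presented, group that is torsion free, residually finite and not virtually diffuse~\cite[Question~2]{KR}, and they raised the same question for linear groups. The finitely generated case was settled recently by Bengi and Wise~\cite{BW}. Their groups \emph{persistently contain} $\Pi$, which means that every subgroup of finite index has a subgroup isomorphic to $\Pi$. They are not linear, and the linear case is left there as an open problem~\cite[Problem~1.4 and Remark~5.1]{BW}. As far as we know, no finitely presented example was available either. Our main result deals with both cases at once.

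\begin{thm}\label{th:main}
There exist $d,n\geq 1$ and a finitely presented, torsion-free subgroup $\Gamma$ of $\GL_n(\F_4(x_1,\ldots,x_d))$ that persistently contains $\Pi$.
\end{thm}

\begin{cor}\label{cor:main}
The group $\Gamma$ is residually finite. If $\Lambda$ is a subgroup of $\Gamma$ of finite index, then:
\begin{enumerate}[(a)]
\item $\Lambda$ does not have unique products, and so is neither diffuse nor left-orderable.
\item the group algebra $k[\Lambda]$ has non-trivial units if $k$ is $\mathbb C$ or any field of positive characteristic.
\end{enumerate}
\end{cor}

The aim of making $\Pi$ persistent is taken from~\cite{BW}. The quotient that we use for our soluble example (Theorem~\ref{th:soluble}), and the parity argument that shows it to be torsion free, come from the work of Gon\c{c}alves, Guaschi and Ocampo on braid groups~\cite{GGO}. They divide $B_n$ by the commutator subgroup of the pure braid group $P_n$, which gives an extension of the symmetric group by a lattice. They show that the square of any lift of an involution has an odd coefficient on a suitable basis vector of this lattice, and deduce that the preimage of any $2$-subgroup is a Bieberbach group~\cite[Theorem~2 and Section~3]{GGO}.

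In Section~\ref{sec:free}, we carry out this construction for the free product $W=R\ast R$, where $R$ is an elementary Abelian $2$-group. The pure braid group is replaced by $P=[W,W]$, and the symmetric group by $W/P=R\oplus R$. An odd coefficient now appears for those involutions whose two coordinates are both non-zero. We therefore take three copies of $W$, and we choose a subgroup of $(R\oplus R)^3$ in which each non-trivial element is of this kind in at least one copy. Its preimages in $W^3$ and in $(W/[P,P])^3$ are denoted by $K(R)$ and $\Kb(R)$ respectively.

\begin{prop}\label{prop:torsion}
Let $R$ be a non-trivial elementary Abelian $2$-group. Then $K(R)$ and $\Kb(R)$ are torsion free. If $R$ is finite then $\Kb(R)$ is a Bieberbach group of dimension $3(\lvert R\rvert-1)^2$.
\end{prop}

If $R$ has order $2$ then both groups are isomorphic to $\Pi$. The advantage over the braid setting is that $R$ may be infinite. Each non-zero element of $R$ gives rise to a copy of $\Pi$, and in Section~\ref{sec:index} we show that every finite quotient kills one of these copies.

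\begin{thm}\label{th:persistent}
If $R$ is an infinite elementary Abelian $2$-group then $K(R)$ and $\Kb(R)$ persistently contain $\Pi$.
\end{thm}

It remains to embed these groups in torsion-free groups with good finiteness properties. In Section~\ref{sec:soluble}, we take $R$ to be a ring of rational functions over $\F_4$, and we adjoin a group $U\cong\Z^3$ of units of $R$. This already gives a soluble example.

\begin{thm}\label{th:soluble}
There exists a finitely generated, torsion-free, residually finite soluble group of derived length $3$ that persistently contains $\Pi$.
\end{thm}

In Section~\ref{sec:linear}, we prove that $W\rtimes U$ is linear in characteristic $2$, using the fact that the elements of $U$ are of norm $1$. It follows that $K(R)\rtimes U$ is a finitely generated linear example (Corollary~\ref{cor:fg}). In Section~\ref{sec:fp}, we embed $K(R)$ in a finitely presented fibre product, and we complete the proof of Theorem~\ref{th:main}.

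The characteristic in Theorem~\ref{th:main} and the derived length in Theorem~\ref{th:soluble} are imposed by the group $\Pi$, as we shall see in Section~\ref{sec:up}.

\begin{prop}\label{prop:limits}
Let $G$ be a finitely generated group. In each of the following cases, $G$ does not persistently contain $\Pi$:
\begin{enumerate}[(a)]
\item\label{it:limitsa} $G$ is linear over a field whose characteristic is different from $2$.
\item\label{it:limitsb} $G$ is torsion free and metabelian.
\end{enumerate}
\end{prop}

We do not decide whether every finitely generated linear group in characteristic $0$ virtually has unique products.

\section{Unique products and the Hantzsche--Wendt group}\label{sec:up}

This section contains the definitions and the facts about $\Pi$ that we shall need, as well as the proof of Proposition~\ref{prop:limits}. Throughout the paper, if $G$ is a group then $G^3$ denotes the direct product of three copies of $G$. A group is \emph{linear over} a field $k$ if it embeds in $\GL_n(k)$ for some $n$.

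\begin{defn}
A group $G$ is \emph{diffuse} if every non-empty finite subset $X$ of $G$ has an element $x$ such that for all $g\in G\setminus\{1\}$, at least one of $gx$ and $g^{-1}x$ lies outside $X$.
\end{defn}

Left-orderable groups are diffuse, and diffuse groups have unique products~\cite{Bo,KR}. All three properties pass to subgroups.

\begin{defn}
The \emph{Hantzsche--Wendt group} is the group:
\begin{equation}\label{eq:pi}
\Pi=\ang{a,b \;\middle|\; b^{-1}a^2b=a^{-2},\; a^{-1}b^2a=b^{-2}}.
\end{equation}
\end{defn}

It is torsion free, and the elements $a^2$, $b^2$ and $(ab)^2$ form a basis of a free Abelian subgroup of index $4$ (see~\cite{Ga1,Pr}). Recall that the Bieberbach groups of dimension $n$ are precisely the torsion-free groups that contain $\Z^n$ as a subgroup of finite index. So $\Pi$ is a Bieberbach group of dimension $3$.

Let $D=\ang{\sigma_1,\sigma_2\mid \sigma_1^2=\sigma_2^2=1}$ be the infinite dihedral group, and let $A=(\sigma_1\sigma_2)^2$. The commutator subgroup of $D$ is infinite cyclic and is generated by $A$. Conjugation by $\sigma_1$ or by $\sigma_2$ inverts $A$. The following embedding is classical.

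\begin{lem}\label{lem:embed}
There is an injective homomorphism $\Pi\to D^3$ that sends $a$ to $(\sigma_1\sigma_2,\sigma_1,\sigma_2)$ and $b$ to $(\sigma_2,\sigma_1\sigma_2,\sigma_1)$.
\end{lem}

\begin{proof}
Denote the two given elements of $D^3$ by $a'$ and $b'$. We have $a'b'=(\sigma_1,\sigma_2,\sigma_2\sigma_1)$, and so:
\begin{equation*}
a'^2=(A,1,1),\qquad b'^2=(1,A,1),\qquad (a'b')^2=(1,1,A^{-1}).
\end{equation*}
Hence $a'$ and $b'$ satisfy the relations of~\eqref{eq:pi}, and the resulting homomorphism is injective on $\ang{a^2,b^2,(ab)^2}$. Its kernel is therefore finite, and is trivial because $\Pi$ is torsion free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
We use the following theorem of Platonov (see~\cite[Chapter~4]{We}). A finitely generated linear group in characteristic $p>0$ is virtually residually a finite $p$-group, and in characteristic $0$ the same conclusion holds for all but finitely many primes $p$.

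In case~(\ref{it:limitsa}), there thus exist an odd prime $p$ and a subgroup $\Lambda$ of $G$ of finite index that is residually a finite $p$-group. If $\Lambda$ contained $\Pi$ then $\Pi$ would surject onto a non-trivial finite $p$-group, and hence onto $\Z/p\Z$. This is impossible, since the Abelianisation of $\Pi$ is $(\Z/4\Z)^2$ by~\eqref{eq:pi}.

In case~(\ref{it:limitsb}), $G$ is linear in characteristic $0$ by a theorem of Remeslennikov~\cite{Re}, so case~(\ref{it:limitsa}) applies.
\end{proof}

\section{Free products and Bieberbach groups}\label{sec:free}

In this section, we define the groups $K(R)$ and $\Kb(R)$, and we prove Proposition~\ref{prop:torsion}. Let $R$ be a non-trivial elementary Abelian $2$-group. We write it additively, and regard it as a vector space over $\F_2$. Let $W=W(R)=R\ast R$, and let $\alpha,\beta\colon R\to W$ be the inclusions of the two free factors. There is a short exact sequence:
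\begin{equation*}
1\longrightarrow P\longrightarrow W\stackrel{\epsilon}{\longrightarrow} R\oplus R\longrightarrow 1,
\end{equation*}
where $\epsilon(\alpha(f))=(f,0)$, $\epsilon(\beta(f))=(0,f)$ and $P=[W,W]$. It is well known that $P$ is a free group, and that a basis is given by the commutators $[\alpha(f),\beta(g)]$, where $f,g\in R\setminus\{0\}$. Setting $\Wb=\Wb(R)=W/[P,P]$, we obtain the short exact sequence:
\begin{equation}\label{eq:ses}
1\longrightarrow P/[P,P]\longrightarrow \Wb\stackrel{\epsilon}{\longrightarrow} R\oplus R\longrightarrow 1,
\end{equation}
whose kernel is free Abelian. The groups $W(R)$ and $\Wb(R)$ depend functorially on $R$.

If $\lambda,\mu\colon R\to\F_2$ are linear forms, let $\pi_{\lambda,\mu}\colon W\to D$ be the homomorphism defined by:
\begin{equation}\label{eq:pilm}
\pi_{\lambda,\mu}(\alpha(f))=\sigma_1^{\lambda(f)}\quad\text{and}\quad \pi_{\lambda,\mu}(\beta(f))=\sigma_2^{\mu(f)}.
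\end{equation}
It sends $P$ into the Abelian group $\ang{A}$, so it factors through $\Wb$. The next lemma is the counterpart for~\eqref{eq:ses} of the parity argument of~\cite[Theorem~2]{GGO}.

\begin{lem}\label{lem:parity}
Let $w\in\Wb$, and let $\epsilon(w)=(f,g)$. If $f\neq 0$ and $g\neq 0$ then $w$ is of infinite order.
\end{lem}

\begin{proof}
Choose $\lambda$ and $\mu$ such that $\lambda(f)=\mu(g)=1$. We may write $w=v\,\alpha(f)\beta(g)$, where $v\in P/[P,P]$. Let $r\in\Z$ be such that $\pi_{\lambda,\mu}(v)=A^r$. Then $\pi_{\lambda,\mu}(w)=A^r\sigma_1\sigma_2$, and so $\pi_{\lambda,\mu}(w^2)=A^{2r+1}$. This element is of infinite order because $2r+1\neq 0$.
\end{proof}

For $f,g\in R$, let:
\begin{equation}\label{eq:code}
c(f,g)=\bigl((f,f+g),\,(f+g,g),\,(g,f)\bigr)\in (R\oplus R)^3.
\end{equation}
These elements form a subgroup $C$ of $(R\oplus R)^3$.

\begin{defn}
Let $K=K(R)$ be the preimage of $C$ in $W^3$, and let $\Kb=\Kb(R)=K/[P,P]^3$ be the preimage of $C$ in $\Wb^3$.
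\end{defn}

Each of the three projections $C\to R\oplus R$ is an isomorphism. Since $K$ contains $P^3$, it follows that each of the three projections $K\to W$ is surjective.

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Let $w=(w_1,w_2,w_3)$ be a non-trivial element of $\Kb$, and let $c(f,g)$ be its image in $C$. If $f=g=0$ then $w$ belongs to the free Abelian group $(P/[P,P])^3$, and so is of infinite order. Otherwise, at least two of the three elements $f$, $g$ and $f+g$ are non-zero. Any two of them appear together in one of the pairs in~\eqref{eq:code}. Thus one of the $w_j$ is of infinite order by Lemma~\ref{lem:parity}, and we conclude that $\Kb$ is torsion free.

The kernel of $K\to\Kb$ is a direct product of free groups, so $K$ is also torsion free. If $R$ is finite then $(P/[P,P])^3$ is of finite index in $\Kb$, and its rank is $3(\lvert R\rvert-1)^2$. This proves the last part of the statement.
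\end{proof}

\section{The subgroups of finite index of $K(R)$}\label{sec:index}

We now locate the copies of $\Pi$ in $K$, and we prove Theorem~\ref{th:persistent}. For $f\in R$, let:
\begin{equation}\label{eq:ab}
a(f)=\bigl(\alpha(f)\beta(f),\,\alpha(f),\,\beta(f)\bigr)\quad\text{and}\quad
b(f)=\bigl(\beta(f),\,\alpha(f)\beta(f),\,\alpha(f)\bigr).
\end{equation}
The images of these elements in $(R\oplus R)^3$ are $c(f,0)$ and $c(0,f)$ respectively, so $a(f)$ and $b(f)$ belong to $K$.

\begin{lem}\label{lem:copies}
If $f\neq 0$ then the subgroup $\ang{a(f),b(f)}$ of $K$ is isomorphic to $\Pi$, and it injects into $\Kb$.
\end{lem}

\begin{proof}
The subgroup $\ang{\alpha(f),\beta(f)}$ of $W$ is a free product of two groups of order~$2$. If $\lambda(f)=1$ then $\pi_{\lambda,\lambda}$ maps it isomorphically onto $D$. The first assertion is thus a consequence of Lemma~\ref{lem:embed}, and the second holds because $\pi_{\lambda,\lambda}$ factors through $\Wb$.
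\end{proof}

The maps $f\mapsto a(f)$ and $f\mapsto b(f)$ are not homomorphisms, but they fail to be so only by commutators. In a finite quotient of $K$, we may choose many elements of $R$ for which these commutators are trivial.

\begin{proof}[Proof of Theorem~\ref{th:persistent}]
Let $\Lambda$ be a subgroup of $K$ of finite index. We shall find a non-zero element $f\in R$ such that $a(f),b(f)\in\Lambda$. By Lemma~\ref{lem:copies}, this proves the theorem for $K$. It also proves it for $\Kb$, by taking $\Lambda$ to be the preimage of a subgroup of $\Kb$ of finite index. Replacing $\Lambda$ by its normal core, we may suppose that it is normal in $K$. Let $m$ be its index.

For $j=1,2,3$, let $M_j$ be the intersection of $\Lambda$ with the $j$th factor of $P^3$, considered as a subgroup of $P$. It is of finite index in $P$. It is also normal in $W$, because the $j$th projection $K\to W$ is surjective. So $M=M_1\cap M_2\cap M_3$ is normal in $W$ and of finite index in $P$, and $M^3\subset\Lambda$.

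The commutator subgroup $P/M$ of $W/M$ is finite. Hence every conjugacy class of $W/M$ is finite, and every element of $W/M$ has a centraliser of finite index. For all $g\in R$, the set
\begin{equation*}
g^{\perp}=\bigl\{f\in R \;\big|\; [\alpha(f),\beta(g)]\in M \text{ and } [\beta(f),\alpha(g)]\in M\bigr\}
\end{equation*}
is therefore a subgroup of $R$ of finite index. If $f\in g^\perp$ then:
\begin{equation*}
\alpha(f+g)\beta(f+g)=\alpha(f)\alpha(g)\beta(f)\beta(g)\equiv\alpha(f)\beta(f)\,\alpha(g)\beta(g)\pmod M.
\end{equation*}
Using~\eqref{eq:ab} and the inclusion $M^3\subset \Lambda$, we see that:
\begin{equation}\label{eq:additive}
a(f+g)\Lambda=a(f)a(g)\Lambda\quad\text{and}\quad b(f+g)\Lambda=b(f)b(g)\Lambda\quad\text{for all $f\in g^\perp$.}
\end{equation}

Since $R$ is infinite, we may choose $f_1,f_2,\ldots$ inductively so that $f_{i}$ belongs to $f_1^\perp\cap\cdots\cap f_{i-1}^\perp$ but not to the subspace spanned by $f_1,\ldots,f_{i-1}$. The pair of cosets $(a(f_i)\Lambda,b(f_i)\Lambda)$ takes finitely many values. After passing to a subsequence, we may suppose that it is equal to a fixed element $(x,y)$ of $K/\Lambda\times K/\Lambda$ for all $i$.

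Let $f=f_1+\cdots+f_m$. Then $f\neq 0$ because the $f_i$ are linearly independent. For each $i<m$, the sum $f_{i+1}+\cdots+f_m$ belongs to the subgroup $f_i^\perp$. Applying~\eqref{eq:additive} repeatedly, we obtain $a(f)\Lambda=x^m$ and $b(f)\Lambda=y^m$. Both are trivial since $K/\Lambda$ is of order $m$, and so $a(f),b(f)\in\Lambda$ as required.
\end{proof}

\begin{rem}\label{rem:over}
If a subgroup $H$ of a group $G$ persistently contains $\Pi$ then so does $G$, because a subgroup of $G$ of finite index meets $H$ in a subgroup of finite index. In what follows, we thus only need to embed $K$ or $\Kb$ in suitable torsion-free groups.
\end{rem}

\section{A finitely generated soluble example}\label{sec:soluble}

From now on, $R$ will denote the ring of rational functions $f\in\F_4(t)$ whose poles on the projective line all belong to the set $S$ of the four points $t=s$, where $s\in\F_4$. In particular, $f$ is regular at $\infty$. The additive group of $R$ is an infinite elementary Abelian $2$-group. The group of units of $R$ is $\F_4^\times\times U$, where:
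\begin{equation}\label{eq:U}
U=\Biggl\{\,\prod_{s\in\F_4}(t+s)^{n_s}\;\Bigg|\; n_s\in\Z \text{ and } \sum_{s\in\F_4} n_s=0\Biggr\}\cong\Z^3.
\end{equation}
The group $U$ acts on $R$ by multiplication. Hence it acts on $W$ and $\Wb$, and diagonally on $W^3$ and $\Wb^3$. Since $C$ is an $R$-submodule of $(R\oplus R)^3$, the subgroups $K$ and $\Kb$ are invariant under this action.

Recall that a group is of \emph{type $\mathrm F_n$} if it has a classifying space whose $n$-skeleton is finite. This property is invariant under commensurability, and for $n=2$ it is equivalent to finite presentability. The idea of obtaining such properties for metabelian groups by adjoining several units goes back to Baumslag~\cite{Ba}. We shall use the following special case of a theorem of Bux.

\begin{thm}[Bux~\cite{Bu}]\label{th:bux}
Let $S$ be a non-empty finite set of places of a global function field, and let $\mathcal O_S$ be the ring of $S$-integers. Then the group of upper triangular matrices of $\SL_2(\mathcal O_S)$ is of type $\mathrm F_{\lvert S\rvert-1}$.
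\end{thm}

\begin{cor}\label{cor:F3}
For all $m\geq 1$, the group $R^m\rtimes U$, where $U$ acts on the free module $R^m$ by scalar multiplication, is of type $\mathrm F_3$.
\end{cor}

\begin{proof}
As an $R$-module, $R^m$ is isomorphic to $\mathcal O=\F_{4^m}\otimes_{\F_4}R$. This is the ring of $S$-integers of $\F_{4^m}(t)$, where $S$ consists of the same four places as before, and $\mathcal O^\times=\F_{4^m}^\times\times U$. So $R^m\rtimes U$ is of finite index in $\mathcal O\rtimes\mathcal O^\times$. Squaring is injective in characteristic $2$, so the upper triangular subgroup of $\SL_2(\mathcal O)$ is isomorphic to $\mathcal O\rtimes\{u^2\mid u\in\mathcal O^\times\}$. This group is also of finite index in $\mathcal O\rtimes\mathcal O^\times$, and the result follows from Theorem~\ref{th:bux}.
\end{proof}

\begin{prop}\label{prop:fg}
The group $K\rtimes U$ is finitely generated and torsion free.
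\end{prop}

\begin{proof}
The group is torsion free by Proposition~\ref{prop:torsion} and equation~\eqref{eq:U}. Now $W\rtimes U$ is generated by two copies of $R\rtimes U$, and its quotient by $P$ is $R^2\rtimes U$. By Corollary~\ref{cor:F3}, $W\rtimes U$ is thus finitely generated and this quotient is finitely presented. Hence $P$ is the normal closure in $W\rtimes U$ of a finite set $X$.

For $j=1,2,3$, the $j$th projection $p_j\colon K\rtimes U\to W\rtimes U$ is surjective. So there is a finitely generated subgroup $H$ of $K\rtimes U$ such that, for each $j$, we have $p_j(H)=W\rtimes U$ and $H$ contains the copy of $X$ that lies in the $j$th factor of $P^3$. An element $h\in H$ acts on this factor as conjugation by $p_j(h)$, and thus $H$ contains $P^3$.

Finally, $p_1$ induces an isomorphism from $(K\rtimes U)/P^3=C\rtimes U$ to $(W\rtimes U)/P$. Therefore $H$ surjects onto $(K\rtimes U)/P^3$, and we conclude that $H=K\rtimes U$.
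\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:soluble}]
Let $\Sigma=\Kb\rtimes U$. This group is finitely generated by Proposition~\ref{prop:fg}, it is torsion free by Proposition~\ref{prop:torsion}, and it persistently contains $\Pi$ by Theorem~\ref{th:persistent} and Remark~\ref{rem:over}. It is an extension of the metabelian group $C\rtimes U$ by the Abelian group $(P/[P,P])^3$, so its derived length is at most~$3$. Equality holds by Proposition~\ref{prop:limits}(\ref{it:limitsb}).

Since $\Sigma$ embeds in $(\Wb\rtimes U)^3$, it remains to show that $\Wb\rtimes U$ is residually finite. The elements that do not belong to $\Wb$ survive in the residually finite group $U$. So let $w\in\Wb$ be non-trivial. It is the image of a non-trivial element $w_0\in\Wb(V)$, for some finite additive subgroup $V$ of $R$.

Let $J$ be the ideal of $R$ consisting of the functions that vanish to order at least $l$ at $\infty$. Then $R/J$ is finite, and $J\cap V=0$ if $l$ is large enough. For such an $l$, the map $V\to R/J$ has an $\F_2$-linear left inverse, so by functoriality, $\Wb(V)\to\Wb(R/J)$ is injective. Thus $w$ survives in the quotient $\Wb(R/J)\rtimes U$ of $\Wb\rtimes U$. By~\eqref{eq:ses}, this quotient is polycyclic, and hence it is residually finite.
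\end{proof}

\section{Linearity in characteristic $2$}\label{sec:linear}

In this section, we show that $W\rtimes U$ is linear in characteristic $2$. We do the same for right-angled Artin groups, which will be needed in Section~\ref{sec:fp}. Both results are deduced from the following lemma. Its proof uses the method of leading coefficients that is familiar from the work of Wehrfritz and Shalen on amalgamated products (see~\cite{Sh}).

\begin{lem}\label{lem:linear}
Let $B$ be a group that is linear over a field $k$, and let $L$ be a proper subgroup of $B$. Suppose that there exist a finite-dimensional representation $V$ of $B$ over $k$, a vector $e\in V$ and a linear form $\lambda\in V^\ast$ such that:
\begin{enumerate}[(a)]
\item\label{it:lina} $e$ and $\lambda$ are fixed by $L$, and
\item\label{it:linb} for all $g\in B$, $\lambda(ge)=0$ if and only if $g\in L$.
\end{enumerate}
Then the groups $B\ast_L(L\times\Z)$ and $B\ast_L B$ are linear over the field $k(x,y)$, where $x$ and $y$ are indeterminates.
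\end{lem}

\begin{proof}
By adding a faithful representation to $V$ and extending $\lambda$ by zero, we may suppose that $V$ is faithful. Note that $\lambda\neq 0$ because $L\neq B$. Let $B$ act on $V\oplus k$, trivially on the second summand, and extend scalars to $k(x,y)$. Define endomorphisms $E_0$ and $E_1$ of this space by:
\begin{equation*}
E_0(v,\xi)=\xi\cdot(e,1)\quad\text{and}\quad E_1(v,\xi)=\lambda(v)\cdot(e,1),
\end{equation*}
and let $E=E_0+xE_1$. Then $E_1\neq 0$, and:
\begin{equation}\label{eq:E1}
E_1\,g\,E_1=\lambda(ge)E_1\quad\text{for all $g\in B$.}
\end{equation}
Since $\lambda(e)=0$ by~(\ref{it:linb}), we have $E^2=E$, and $E$ commutes with $L$ by~(\ref{it:lina}). So $T=1+(y-1)E$ is invertible, it commutes with $L$, and $T^n=1+(y^n-1)E$ for all $n\in\Z$. We may thus extend the action of $B$ to $B\ast_L(L\times\Z)$ by sending a generator $\tau$ of $\Z$ to $T$.

Any element of $B\ast_L(L\times\Z)$ that does not belong to $B$ may be written in the form:
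\begin{equation}\label{eq:word}
g_0\tau^{n_1}g_1\cdots g_{l-1}\tau^{n_l}g_l,
\end{equation}
where $l\geq 1$, the $n_i$ are non-zero integers, the $g_i$ belong to $B$, and $g_i\notin L$ for $0<i<l$. The image of such a word is a polynomial in $x$ whose coefficients are matrices over $k(y)$. By~\eqref{eq:E1}, the coefficient of $x^l$ is:
\begin{equation*}
\prod_{i=1}^{l}(y^{n_i}-1)\cdot\prod_{i=1}^{l-1}\lambda(g_ie)\cdot g_0E_1g_l,
\end{equation*}
which is non-zero by~(\ref{it:linb}). So no word of the form~\eqref{eq:word} is sent to the identity, and the representation is faithful.

Now map $B\ast_LB$ to $B\ast_L(L\times\Z)$ by the inclusion on the first copy of $B$, and by $g\mapsto\tau g\tau^{-1}$ on the second copy. A reduced word that does not lie in the first copy is sent to a word of the form~\eqref{eq:word}. This homomorphism is therefore injective, which completes the proof.
\end{proof}

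\begin{prop}\label{prop:Wlinear}
The group $W\rtimes U$ is linear over $\F_4(t,x,y)$.
\end{prop}

\begin{proof}
Let $B=R\rtimes U$. Comparing presentations, we see that $W\rtimes U\cong B\ast_UB$. For $f\in\F_4(t)$, let $\nu(f)=\prod_{s\in\F_4}f(t+s)$. The map $\nu$ is multiplicative, and $\nu(t+s)=t^4+t$ for all $s\in\F_4$. It follows from~\eqref{eq:U} that:
\begin{equation}\label{eq:norm}
\nu(u)=1\quad\text{for all $u\in U$.}
\end{equation}
For each $s\in\F_4$, consider the faithful representation of $B$ over $\F_4(t)$ given by:
\begin{equation*}
\rho_s(f,u)=\begin{pmatrix}u(t+s)&f(t+s)\\0&1\end{pmatrix},
\end{equation*}
where $u(t+s)$ and $f(t+s)$ are obtained by substituting $t+s$ for $t$. Let $(e_1,e_2)$ be the standard basis, and let $(e_1^\ast,e_2^\ast)$ be the dual basis. Let $V$ be the tensor product of the four representations $\rho_s$, let $e=e_2^{\otimes 4}$, and let $\lambda=(e_1^\ast)^{\otimes 4}$.

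The vector $e$ is fixed by $U$. If $u\in U$ then $\lambda\circ u=\nu(u)\lambda$, so $\lambda$ is fixed by $U$ by~\eqref{eq:norm}. Further, $\lambda((f,u)e)=\nu(f)$, and this is zero if and only if $f=0$. We may thus apply Lemma~\ref{lem:linear} with $L=U$.
\end{proof}

Since $K\rtimes U$ embeds in $(W\rtimes U)^3$, Theorem~\ref{th:persistent} and Propositions~\ref{prop:fg} and~\ref{prop:Wlinear} yield the following explicit example.

\begin{cor}\label{cor:fg}
The group $K\rtimes U$ is finitely generated, torsion free and linear over $\F_4(t,x,y)$, and it persistently contains $\Pi$. \qed
\end{cor}

The next proposition is a special case of the work of Berlai and de la Nuez Gonz\'alez on the linearity of graph products~\cite{BN}. We include a proof, since it follows quickly from Lemma~\ref{lem:linear}.

\begin{prop}\label{prop:raag}
Every finitely generated right-angled Artin group is linear over $\F_2(x_1,\ldots,x_d)$ for some $d$.
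\end{prop}

\begin{proof}
We argue by induction on the number of vertices of the defining graph, the case of the empty graph being clear. Choose a vertex. The given group may be written as $B\ast_L(L\times\Z)$, where $B$ is the right-angled Artin group on the other vertices, and $L$ is generated by the neighbours of the chosen vertex. The group $B$ is torsion free, and there is a retraction $r\colon B\to L$. By induction, $B$ has a faithful representation $\rho\colon B\to\GL_n(k)$, where $k$ is a field of the required form. If $L=B$ then the given group is $B\times\Z$, which is linear over $k(y)$. So suppose that $L\neq B$.

Let $z$ be an indeterminate. For $0\leq i\leq n$, let $\rho_i$ denote the $i$th exterior power of $\rho$, taken over $k(z)$, and let $V_i$ be the algebra of endomorphisms of its underlying space. We let $B$ act on $V=V_0\oplus\cdots\oplus V_n$ by:
\begin{equation*}
g\cdot(X_i)_{0\leq i\leq n}=\bigl(\rho_i(g)\,X_i\,\rho_i(r(g))^{-1}\bigr)_{0\leq i\leq n}.
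\end{equation*}
Let $e\in V$ be the element whose components are all equal to the identity, and let:
\begin{equation*}
\lambda\bigl((X_i)_{0\leq i\leq n}\bigr)=\sum_{i=0}^{n}z^i\tr(X_i)-(1+z)^n\tr(X_0).
\end{equation*}
The subgroup $L$ acts on each $V_i$ by conjugation, so it fixes $e$ and $\lambda$. For all $g\in B$, we have:
\begin{equation*}
\lambda(ge)=\det\bigl(1+z\,\rho(g\,r(g)^{-1})\bigr)-(1+z)^n.
\end{equation*}
This is zero if and only if $\rho(g\,r(g)^{-1})$ is unipotent. In characteristic $2$, unipotent matrices are of finite order. Since $B$ is torsion free and $\rho$ is faithful, we conclude that $\lambda(ge)=0$ if and only if $g=r(g)$, in other words, if and only if $g\in L$. The result follows from Lemma~\ref{lem:linear}.
\end{proof}

\section{A finitely presented linear example}\label{sec:fp}

We now prove Theorem~\ref{th:main} and Corollary~\ref{cor:main}. To do so, we realise $K$ as the kernel of a homomorphism between finitely presented groups, and then form a fibre product. The combination of fibre products with the Rips construction~\cite{Ri} is due to Baumslag, Bridson, Miller and Short~\cite{BBMS}. We shall use the following versions of these two tools.

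\begin{thm}[Haglund and Wise~{\cite[Section~10]{HW}}]\label{th:rips}
Let $Q$ be a finitely presented group. Then there exist a finitely presented, torsion-free group $H$ and a surjective homomorphism $H\to Q$ whose kernel is finitely generated, such that some subgroup of $H$ of finite index embeds in a finitely generated right-angled Artin group.
\end{thm}

\begin{thm}[Bridson, Howie, Miller and Short~{\cite[Theorem~B]{BHMS}}]\label{th:123}
Let $\phi\colon G\to Q$ and $\psi\colon H\to Q$ be surjective homomorphisms. Suppose that $G$ and $H$ are finitely presented, that $Q$ is of type $\mathrm F_3$, and that the kernel of $\psi$ is finitely generated. Then the fibre product $\{(g,h)\in G\times H\mid\phi(g)=\psi(h)\}$ is finitely presented.
\end{thm}

Let $G=W^3\rtimes U$. The projection of $C$ onto the third factor of $(R\oplus R)^3$ is an isomorphism, so the $R$-module $(R\oplus R)^3/C$ is free of rank $4$. Setting $Q=R^4\rtimes U$, we obtain a short exact sequence:
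\begin{equation}\label{eq:GQ}
1\longrightarrow K\longrightarrow G\stackrel{\phi}{\longrightarrow}Q\longrightarrow 1.
\end{equation}

\begin{lem}\label{lem:Gfp}
The group $G$ is finitely presented, and it is linear over $\F_4(t,x,y)$.
\end{lem}

\begin{proof}
Since $G$ embeds in $(W\rtimes U)^3$, it is linear by Proposition~\ref{prop:Wlinear}. Let $R_1,\ldots,R_6$ be the six copies of $R$ that generate $W^3$. We say that two indices $i$ and $j$ are \emph{adjacent} if $R_i$ and $R_j$ lie in different direct factors of $W^3$. The group $G$ is generated by $U$ and the $R_i$, subject to the relations of the six groups $R_i\rtimes U$, and to the relations $[R_i,R_j]=1$ for all adjacent $i$ and $j$.

By Corollary~\ref{cor:F3}, $R_i\rtimes U$ has a finite generating set $X_i$, which we choose to consist of a fixed basis of $U$ and of elements of $R_i$. If $i$ and $j$ are adjacent then $G_{i,j}=(R_i\oplus R_j)\rtimes U$ is finitely presented by the same corollary, so it has a finite presentation on the generating set $X_i\cup X_j$. Let $\widetilde G$ be the group generated by $X_1\cup\cdots\cup X_6$, subject to the relations of these twelve presentations. There is a natural homomorphism $\widetilde G\to G$.

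There are also natural homomorphisms $G_{i,j}\to\widetilde G$. For a fixed $i$, they agree on $X_i$, and hence on $R_i\rtimes U$, and all of them agree on $U$. Each defining relation of $G$ holds in one of the $G_{i,j}$. So these homomorphisms combine to give a homomorphism $G\to\widetilde G$, which is inverse to the previous one. Thus $G\cong\widetilde G$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The group $Q$ is of type $\mathrm F_3$ by Corollary~\ref{cor:F3}. Let $\psi\colon H\to Q$ be a homomorphism given by Theorem~\ref{th:rips}, and let:
\begin{equation*}
\Gamma=\{(g,h)\in G\times H\mid \phi(g)=\psi(h)\}.
\end{equation*}
By Lemma~\ref{lem:Gfp} and Theorem~\ref{th:123}, $\Gamma$ is finitely presented.

By Proposition~\ref{prop:raag}, a subgroup of $H$ of finite index is linear over a field of rational functions over $\F_2$. Inducing this representation to $H$, we see that $H$ is linear over the same field. It follows from Lemma~\ref{lem:Gfp} that $G\times H$, and hence $\Gamma$, is linear over $\F_4(x_1,\ldots,x_d)$ for some $d$.

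Finally, by~\eqref{eq:GQ}, the projection onto the second factor gives rise to a short exact sequence:
\begin{equation*}
1\longrightarrow K\longrightarrow\Gamma\longrightarrow H\longrightarrow 1.
\end{equation*}
The group $K$ is torsion free by Proposition~\ref{prop:torsion}, and $H$ is torsion free, so $\Gamma$ is torsion free. By Theorem~\ref{th:persistent} and Remark~\ref{rem:over}, $\Gamma$ persistently contains $\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Finitely generated linear groups are residually finite by a theorem of Mal'cev (see~\cite[Chapter~4]{We}). The subgroup $\Lambda$ contains a copy of $\Pi$, which does not have unique products~\cite{Pr}. This proves part~(a). The algebra $k[\Pi]$ has non-trivial units if $k=\F_2$~\cite{Ga1}, if $k=\F_p$ for any prime $p$~\cite{Mu}, and if $k=\mathbb C$~\cite{Ga2}. Part~(b) follows.
\end{proof}

\begin{rems}\mbox{}
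\begin{enumerate}[(a)]
\item Parts~(a) and~(b) of Corollary~\ref{cor:main} also hold, with the same proof, for the subgroups of finite index of the soluble group $\Sigma$ of Section~\ref{sec:soluble}.

\item Theorems~\ref{th:main} and~\ref{th:soluble} cannot be combined: a finitely generated, torsion-free group that is both linear and soluble does not persistently contain $\Pi$ (compare with~\cite[Remark~5.2]{BW}). By Proposition~\ref{prop:limits}, it suffices to consider characteristic $2$. By the Lie--Kolchin--Mal'cev theorem, such a group is virtually triangular over the algebraic closure of the field, and a torsion-free triangular group in characteristic $2$ is Abelian.

\item We do not know whether a finitely generated, torsion-free linear group in odd characteristic or in characteristic $0$ may fail to have unique products in every subgroup of finite index. By Proposition~\ref{prop:limits}, any example would require an obstruction other than $\Pi$.
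\end{enumerate}
\end{rems}

\end{document}
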